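\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage[small,it]{caption}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}

\DeclareMathOperator{\av}{Av}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\veps}{\varepsilon}
\newcommand{\cat}{\circledast}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{Computability of the growth rate of Av(1324)\\ and the growth of its symmetry classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
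\maketitle

\begin{abstract}
\noindent
We prove that the exponential growth rate $\mu$ of the 1324-avoiding permutations is a computable number. More precisely, for every $n\geqs2$, the number of 1324-avoiders of length $n$ lies between $\mu^n\exp(-10\,n^{2/3}(\log n)^{1/3})$ and $\mu^n$. Each term of the counting sequence thus gives an upper bound on $\mu$ as well as a lower bound, and the two converge.
We also prove that the involutions avoiding 1324 and those avoiding 4231 both have growth rate $\sqrt\mu$. The first of these equalities was conjectured by Bean, Guttmann and Pantone. The second shows that two existing numerical estimates are incompatible.
The proofs use staircase griddings in which some points have only one coordinate. These can be cut into small pieces, and the pieces reassembled into short 1324-avoiders, with little loss of information.
\end{abstract}

\section{Introduction}

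Up to symmetry, 1324 is the only pattern of length four for which the growth rate of the avoiding permutations is unknown. In this paper we show how to determine this number to any prescribed accuracy.

A permutation $\sigma$ \emph{contains} a permutation $\pi$ if some subsequence of $\sigma$ has its entries in the same relative order as those of $\pi$. Otherwise $\sigma$ \emph{avoids} $\pi$. We write $\av(\pi)$ for the class of permutations avoiding $\pi$, and identify $\sigma$ with the set of \emph{points} $(i,\sigma(i))$. The \emph{skew sum} $\sigma\ominus\tau$ is formed by placing $\sigma$ above and to the left of $\tau$, and the \emph{direct sum} $\sigma\oplus\tau$ by placing it below and to the left. Every permutation is uniquely a skew sum of \emph{skew indecomposable} components, and similarly for direct sums.

Let $a_n$ be the number of 1324-avoiders of length $n$. A skew sum of 1324-avoiders avoids 1324, so $a_{m+n}\geqs a_ma_n$. As observed by Arratia~\cite{Arratia}, it follows that the \emph{growth rate}
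\[
\mu \;=\; \gr(\av(1324)) \;=\; \lim_{n\to\infty}a_n^{1/n}
\]
exists and that $a_n\leqs\mu^n$ for every $n$. It is finite by the theorem of Marcus and Tardos~\cite{MT}.

Counting short permutations therefore gives lower bounds that tend to $\mu$, but it does not tell us how close they are. Upper bounds have come from a succession of encodings, and to our knowledge no computable sequence of upper bounds has been shown to converge to $\mu$. Table~\ref{tabBounds} lists the more recent results. Those of Norton~\cite{Norton} and Brignall~\cite{Brignall} both build on the staircase decomposition of Bevan, Brignall, Elvey Price and Pantone~\cite{BBEP}, which is also our starting point.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
&\textbf{Lower}&\textbf{Upper}\\
\hline
2006: Albert et al.~\cite{AERWZ} & 9.47 & \\
2012: Claesson, Jel\'inek and Steingr\'imsson~\cite{CJS} & & 16\\
2015: B\'ona~\cite{Bona} & & 13.74\\
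2015: Bevan~\cite{Bevan} & 9.81 & \\
2020: Bevan et al.~\cite{BBEP} & 10.27 & 13.5\\
2026: Norton~\cite{Norton} & 10.41 & \\
2026: Brignall~\cite{Brignall} & & 13.17\\[2pt]
\emph{Theorem~\ref{thmMain}, for every $n\geqs2$} & $a_n^{1/n}$ & $a_n^{1/n}\,e^{10((\log n)/n)^{1/3}}$
\end{tabular}
\caption{Bounds on $\mu$}\label{tabBounds}
\end{table}

Numerical evidence suggests much more. From the values of $a_n$ for $n\leqs50$, Conway, Guttmann and Zinn-Justin~\cite{CGZJ} estimate that $\mu=11.600\pm0.003$, and conjecture that $\log(\mu^n/a_n)$ is asymptotic to a constant multiple of $\sqrt n$. The existence of the limit shows only that this quantity is $o(n)$.

The situation for involutions is similar. Of the eight Wilf classes of involutions avoiding a pattern of length four, only those of 1324 and 4231 have not been enumerated (see B\'ona, Homberger, Pantone and Vatter~\cite{BHPV} and Bean, Guttmann and Pantone~\cite{BGP}). For 1324, even the existence of a growth rate was open, the upper growth rate being known to lie between 3.20 and 4.84. It is conjectured in~\cite[Conjecture~3]{BGP} that the growth rate exists and equals $\sqrt\mu$, which would be about 3.406. For 4231, the same authors obtain the larger estimate 3.477.

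Our main result, Theorem~\ref{thmMain}, is that
\[
\mu^n\exp\!\big(\!-10\,n^{2/3}(\log n)^{1/3}\big) \;\leqs\; a_n \;\leqs\; \mu^n
\qquad\text{for all } n\geqs2 ,
\]
where logarithms are natural. Hence $\mu$ is computable, and Theorem~\ref{thmAlgorithm} gives an algorithm that finds it to within $\veps$ in time $\exp(O(\veps^{-2}\log\veps^{-1}))$. We do not obtain a closed form for $\mu$, and the fifty known terms are too few for this inequality to improve the numerical entries of Table~\ref{tabBounds}.

Our methods also yield exact identities. In Theorem~\ref{thmSymmetric} we prove that both classes of involutions have growth rate $\sqrt\mu$. This confirms the conjectured growth rate for 1324. Since $3.477^2\approx12.09$, it also shows that the estimates 11.600 and 3.477 cannot both be correct. The same theorem covers the centrosymmetric avoiders, and so establishes for $\av(4231)$ Troyka's conjecture on the centrosymmetric permutations in a sum closed class~\cite{Troyka}.

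To bound $\mu$ above in terms of $a_n$, we encode a very long 1324-avoider by a sequence of short ones. The plan resembles that of Hammersley and Welsh~\cite{HW} for self-avoiding walks, in that we pass through a family of objects which can be both cut apart and joined together. These objects, which we call \emph{diagrams}, are introduced in Section~\ref{secDiagrams}. In Section~\ref{secFold} we reduce to staircases with a bounded number of cells. Section~\ref{secCutClose} contains the two central constructions, which cut a diagram into small pieces and turn collections of pieces back into permutations. We deduce the bounds in Section~\ref{secBounds} and treat symmetric permutations in Section~\ref{secSymmetric}.

\section{Staircase diagrams}\label{secDiagrams}

In this section, we describe griddings in the staircase of~\cite{BBEP} in a way that treats rows and columns alike. We then extend the description to allow a point to lose one of its coordinates.

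\subsection{Points and lines}

The staircase has a \emph{band} for each integer $t$, which is a column if $t$ is odd and a row if $t$ is even. Columns are numbered and read from left to right, and rows from top to bottom. \emph{Cell $t$} is the intersection of bands $t-1$ and $t$; see Figure~\ref{figStaircase}. A point $p$ in cell $t$ has one coordinate in band $t$, which we call its \emph{opener} $o(p)$, and one in band $t-1$, its \emph{closer} $c(p)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\foreach \x/\y/\k in {0/0/1,1/-1/3,2/-2/5}{
  \draw[fill=blue!6] (\x,\y) rectangle (\x+1,\y+1);
  \node at (\x+.5,\y+.4) {\scriptsize $\av(213)$};
  \node at (\x+.5,\y+.75) {\scriptsize cell \k};}
\foreach \x/\y/\k in {0/-1/2,1/-2/4}{
  \draw[fill=red!10] (\x,\y) rectangle (\x+1,\y+1);
  \node at (\x+.5,\y+.4) {\scriptsize $\av(132)$};
  \node at (\x+.5,\y+.75) {\scriptsize cell \k};}
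\foreach \x/\k in {0/1,1/3,2/5}{
  \draw[->] (\x+.1,1.15)--(\x+.9,1.15);
  \node at (\x+.5,1.35) {\small $S_{\k}$};}
\foreach \y/\k in {0/0,-1/2,-2/4}{
  \draw[->] (-.15,\y+.9)--(-.15,\y+.1);
  \node at (-.42,\y+.5) {\small $S_{\k}$};}
\end{tikzpicture}
\caption{Five cells of the staircase and the six bands that meet them}\label{figStaircase}
\end{figure}

Formally, a \emph{prediagram} consists of disjoint finite linearly ordered sets $S_t$, for $t\in\mathbb Z$, all but finitely many of them empty, together with a collection of disjoint pairs $p=(c(p),o(p))$, each lying in some $S_{t-1}\times S_t$. The set $S_t$ is band $t$, its elements are \emph{marks}, and the pairs in $S_{t-1}\times S_t$ are the points of cell $t$. A mark that belongs to no point is a \emph{line}. Prediagrams are considered up to order-preserving relabelling within each band, and the \emph{size} of a prediagram is its number of marks. A prediagram with no lines is \emph{closed}. Thus a closed prediagram of size $2n$ is a permutation of length $n$ drawn in the cells of the staircase.

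For points $p$ and $p'$ in the same cell, we say that $p$ \emph{encloses} $p'$, and write $p\succ p'$, if $o(p)<o(p')$ and $c(p')<c(p)$. A \emph{diagram} is a prediagram satisfying the following three conditions.
\begin{itemize}\itemsep0pt
\item[(D1)] No cell has points $u,v,w$ with $o(u)<o(v)<o(w)$ and $c(w)<c(u)<c(v)$. Equivalently, if two points enclose a third, then one of them encloses the other.
\item[(D2)] There are no points $p\succ p'$ in cell $t$ and $q\succ q'$ in cell $t+1$ with
\[ c(q')<o(p)<c(q)<o(p'). \]
\item[(D3)] If $p\succ p'$, then no line lies between $o(p)$ and $o(p')$, or between $c(p')$ and $c(p)$.
\end{itemize}
Condition (D3) says that lines pass between the skew indecomposable components of the cells they cross. The lower bounds of~\cite{BBEP} impose a restriction of this kind on certain points. The other two conditions restate the observation in~\cite{BBEP} that an occurrence of 1324 in the staircase is confined to two adjacent cells.

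\begin{prop}\label{propClosed}
A closed prediagram is a diagram if and only if its odd cells avoid 213, its even cells avoid 132, and its underlying permutation avoids 1324.
\end{prop}

\begin{proof}
In an odd cell, $p\succ p'$ means that $p$ is to the lower left of $p'$. In an even cell, it means that $p$ is to the upper right of $p'$. So (D1) says that odd cells avoid 213 and even cells avoid 132. Suppose that this holds.

If two points in different cells form a 12, then the cells are adjacent, the lower point is in the even cell and the upper point is in the odd cell. Consider the two middle points of an occurrence of 1324. A middle point in an even cell shares its cell with the 1, and a middle point in an odd cell shares its cell with the 4. By (D1), there is one of each kind. So the occurrence has two points in each of two adjacent cells $t$ and $t+1$.

If $t$ is odd, then cell $t$ is above cell $t+1$. Two points from each form a 1324 exactly when they can be labelled as in (D2), with $q',p,q,p'$ acting as $1,3,2,4$. If $t$ is even, then cell $t$ is to the left of cell $t+1$, and the same holds with $q',p,q,p'$ acting as $4,3,2,1$.
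\end{proof}

The \emph{profile} of a diagram records the number of points in each cell and the number of lines in each band. Let $N(P)$ be the number of diagrams with profile $P$. A closed diagram is determined by its profile and its underlying permutation. A \emph{$T$-diagram} is one whose marks all lie in bands $0,\ldots,T$, so that its points lie in cells $1,\ldots,T$. The $T$-diagrams of size at most $m$ have at most $(m+1)^{2T+1}$ different profiles.

We use four operations, each of which takes diagrams to diagrams.
\begin{itemize}\itemsep0pt
\item A \emph{shift} adds the same integer to the number of every band. This integer may be odd, since (D1)--(D3) do not refer to parity.
\item The \emph{half-turn} renumbers band $t$ as $-t$ and reverses the order of every band. It exchanges openers with closers and preserves enclosure.
\item The \emph{concatenation} $X\cat Y$ has, in each band, the marks of $X$ followed by those of $Y$. There are no enclosures between $X$ and $Y$, so any violation of (D1)--(D3) would lie in one of the two. This extends the concatenation of dominoes in~\cite{BBEP}.
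\item \emph{Splitting $X$ at band $t$} produces two diagrams. The first, $X^-$, consists of the points in cells $s\leqs t$ and the lines in bands $s<t$. The second, $X^+$, consists of the other points and lines. Only band $t$ is shared, so $X$ is determined by $X^-$, $X^+$ and a binary word of length $|S_t|$.
\end{itemize}

\subsection{Tight diagrams}

A \emph{cut} $(L,R)$ of a diagram divides each band $S_t$ into an initial segment $L_t$ and a final segment $R_t$, with $L=\bigcup L_t$ and $R=\bigcup R_t$. With respect to a cut, we call cell $t$
\begin{itemize}\itemsep0pt
\item \emph{forward} if $L_t$ is the shortest initial segment of $S_t$ containing the opener of every point of cell $t$ whose closer is in $L$, and
\item \emph{backward} if $R_{t-1}$ is the shortest final segment of $S_{t-1}$ containing the closer of every point of cell $t$ whose opener is in $R$.
\end{itemize}
The half-turn exchanges the roles of $L$ and $R$, and exchanges these two notions.

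A diagram is \emph{tight} if every nonempty band $t>0$ ends with an opener and every nonempty band $t<0$ begins with a closer. A concatenation of tight diagrams is tight, and very little information is needed to undo it.

\begin{lemma}\label{lemDecode}
Tight diagrams $X$ and $Y$ are determined by $X\cat Y$ together with the size of band $0$ of $X$. They are also determined by $X\cat Y$ together with the size of $X$.
\end{lemma}

\begin{proof}
Consider the cut of $X\cat Y$ that separates $X$ from $Y$. Every cell $t\geqs1$ is forward because $X$ is tight, and every cell $t\leqs0$ is backward because $Y$ is tight. A cut with these properties is determined by $L_0$. Enlarging $L_0$ can only enlarge the other $L_t$, so the cut is also determined by $|L|$.
\end{proof}

We now grid permutations so as to obtain tight diagrams. The greedy gridding of~\cite{BBEP} makes each cell as large as possible, whereas ours makes each cell as small as possible.

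A \emph{top set} of a permutation $\sigma$ consists of all its points above some horizontal line, and a \emph{left set} of all its points to the left of some vertical line. Drawing $\sigma$ in the staircase amounts to choosing a chain $\cdots\subseteq U_t\subseteq U_{t+1}\subseteq\cdots$ of sets of points, running from the empty set to the whole of $\sigma$, in which $U_t$ is a top set for odd $t$ and a left set for even $t$. Cell $t$ is then $U_t\setminus U_{t-1}$, and band $t$ meets the points of $U_{t+1}\setminus U_{t-1}$. We say that \emph{step $t$ is minimal} if $U_{t+1}$ is the smallest set of the required kind containing $U_t$.

\begin{lemma}\label{lemMinimal}
Let $\sigma$ avoid 1324. If step $t$ is minimal, then cell $t+1$ satisfies \textup{(D1)}, and band $t$ is empty or ends with an opener. If $\sigma$ is skew indecomposable, then repeated minimal steps from any nonempty $U_t$ reach the whole of $\sigma$.
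\end{lemma}

\begin{proof}
We may assume that $U_t$ is nonempty. Suppose that $t$ is odd, and let $r$ be the rightmost point of $U_t$, and hence of $U_{t+1}$. The points of cell $t+1$ lie to the lower left of $r$, so they avoid 132. If $r\in U_{t-1}$, then $U_{t+1}=U_{t-1}$ and band $t$ is empty. Otherwise $r$ is in cell $t$, and band $t$ ends with $o(r)$. For even $t$, argue in the same way with the lowest point of $U_t$.

If $U_{t+1}=U_t$, then this set is both a top set and a left set. In a skew indecomposable permutation, it must be the whole permutation.
\end{proof}

\begin{prop}\label{propGridding}
Every skew indecomposable 1324-avoider underlies a closed tight diagram with one mark in band $0$ and none in negative bands. Consequently, the 1324-avoiders of length $n$ inject into the closed tight diagrams with $n$ points and no marks in negative bands.
\end{prop}

\begin{proof}
Let $U_t$ be empty for $t\leqs0$, let $U_1$ consist of the highest point, and make each step $t\geqs1$ minimal. Lemma~\ref{lemMinimal} and Proposition~\ref{propClosed} give the first claim. For an arbitrary 1324-avoider, concatenate the diagrams of its skew indecomposable components. These can be recovered one at a time by Lemma~\ref{lemDecode}.
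\end{proof}

\section{An initial upper bound}\label{secFold}

In this section, we compare $\av(1324)$ with its restriction to finitely many cells. Let $d_T(n)$ be the number of closed $T$-diagrams with $n$ points, and let $\mu_T=\limsup_{n\to\infty}d_T(n)^{1/n}$.

\begin{theorem}\label{thmFold}
For every $T\geqs1$, we have $\mu_T\leqs\mu\leqs4^{1/T}\mu_T$.
\end{theorem}

Closed 1-diagrams are 213-avoiders, so $\mu_1=4$ and we recover the bound $\mu\leqs16$ of~\cite{CJS}. Closed 2-diagrams are the dominoes of~\cite{BBEP}, where it is shown that $\mu_2=27/4$, and we recover the bound $\mu\leqs13.5$. The proof extends the encoding in~\cite{BBEP} by a domino and a binary word. We split at every $T$th band, choosing the cheapest residue class as in Baker's method for planar graphs~\cite{Baker}.

\begin{proof}
The first inequality holds because $d_T(n)\leqs(n+1)^Ta_n$.

For the second, let $X$ be a closed tight diagram with $n$ points and no marks in negative bands. Choose $s\in\{1,\ldots,T\}$ so that bands $s,s+T,s+2T,\ldots$ together contain at most $2n/T$ marks, and split $X$ at all these bands. Let $Y_0$ be the part consisting of cells $1,\ldots,s$. For $j\geqs1$, let $Y_j$ consist of cells $s+(j-1)T+1,\ldots,s+jT$, shifted to become cells $1,\ldots,T$. Each $Y_j$ is a closed tight $T$-diagram. Let $w_j$ be the binary word recording the order of openers and closers in band $s+jT$ of $X$.

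We claim that $X$ is determined by
\[
s,\qquad Y_0,\qquad Y_1\cat Y_2\cat\cdots,\qquad w_0w_1w_2\cdots .
\]
Suppose that $Y_0,\ldots,Y_j$ and $w_0,\ldots,w_{j-1}$ have been found. From $Y_j$ we know the number of openers in $w_j$. Since $w_j$ is empty or ends with an opener, it is the shortest prefix of $w_jw_{j+1}\cdots$ with that many openers. The number of closers in $w_j$ is the size of band $0$ of $Y_{j+1}$, so Lemma~\ref{lemDecode} yields $Y_{j+1}$. Thus we find all the parts and all the words, and these determine $X$.

By Proposition~\ref{propGridding}, it follows that
\[
a_n \;\leqs\; T\cdot 2^{2n/T+1}\sum_{j=0}^n d_T(j)\,d_T(n-j).
\]
Taking $n$th roots and letting $n\to\infty$ completes the proof.
\end{proof}

\section{Cutting and closing diagrams}\label{secCutClose}

The number $\mu_T$ is itself defined by a limit, so Theorem~\ref{thmFold} does not yet bound $\mu$ by a finite count. In this section, we bound $\mu_T$ in terms of small diagrams, and then bound the number of small diagrams in terms of short permutations. Lines are created in the first step and removed in the second.

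\subsection{Cutting}

A cut $(L,R)$ of a diagram $X$ \emph{severs} a point if it separates its two marks. Let $X_L$ and $X_R$ be the prediagrams on $L$ and $R$ obtained by turning the marks of every severed point into lines. We call the cut \emph{good} if every cell is forward or backward. In either case, every severed point has its opener in $L$ and its closer in $R$.

\begin{lemma}\label{lemCut}
If $(L,R)$ is a good cut of a diagram $X$, then $X_L$ and $X_R$ are diagrams. Moreover, $X$ is determined by $X_L$, $X_R$ and the number $k_t$ of severed points in each cell $t$.
\end{lemma}

\begin{proof}
Conditions (D1) and (D2) are inherited from $X$, as is (D3) for the lines of $X$. It remains to check (D3) for the marks of a severed point $p$ in cell $t$. By applying the half-turn if necessary, we may assume that this cell is forward. Then $L_t$ ends with the opener of a point $r$ with $c(r)\in L$, and so $p\succ r$.

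There are four ways in which (D3) could fail for unsevered points $u\succ u'$.
\begin{itemize}\itemsep0pt
\item They are in cell $t$ of $X_L$, and $o(u)<o(p)<o(u')$. Then $c(u')<c(u)<c(p)$, contradicting (D1) in $X$.
\item They are in cell $t+1$ of $X_L$, and $c(u')<o(p)<c(u)$. Since $c(u)<o(r)$, this contradicts (D2) in $X$.
\item They are in cell $t$ of $X_R$, and $c(u')<c(p)<c(u)$. Then $o(p)<o(u)<o(u')$, contradicting (D1) in $X$.
\item They are in cell $t-1$ of $X_R$, and $o(u)<c(p)<o(u')$. Since $c(r)<o(u)$, this contradicts (D2) in $X$.
\end{itemize}
Hence $X_L$ and $X_R$ are diagrams.

All the severed points of cell $t$ enclose $r$, so by (D1) they form a chain under enclosure. If $p$ is one of them, then (D3) applied to $p\succ r$ shows that no line of $X$ follows $o(p)$ in $L_t$ or precedes $c(p)$ in $R_{t-1}$. The only new lines in $L_t$ and $R_{t-1}$ come from cell $t$. So the severed points of this cell are recovered by pairing the $i$th line from the end of band $t$ of $X_L$ with the $i$th line of band $t-1$ of $X_R$, for $i=1,\ldots,k_t$. This rule is unchanged by the half-turn, so it also applies to backward cells.
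\end{proof}

Next we show that a good cut can be found near any desired size.

\begin{lemma}\label{lemCutExists}
If $m>T$, then every $T$-diagram of size greater than $m$ has a good cut with $m-T\leqs|L|\leqs m$.
\end{lemma}

\begin{proof}
For $0\leqs t\leqs T$, append an extra element $\infty_t$ to $S_t$. We define a forest whose $t$th level is $S_t\cup\{\infty_t\}$. For $t\geqs1$, the parent of a vertex $f$ in level $t$ is the least element of
\[
\{c(p) : p \text{ is in cell } t \text{ and } o(p)\geqs f\}\;\cup\;\{\infty_{t-1}\}.
\]
Order the roots, and the children of each vertex, as in their bands. List the vertices in postorder, so that each vertex comes immediately after its descendants. The parent of $f$ is a weakly increasing function of $f$, so each level appears in the list in the order of its band.

For a childless vertex $e$, let $L(e)$ be the set of marks listed before $e$. We claim that this defines a good cut. Cells $t\leqs0$ are trivially backward, and cells $t>T$ are trivially forward. Suppose that $e$ is in level $s$.

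For $0\leqs t\leqs s$, let $e_t$ be the ancestor of $e$ in level $t$, with $e_s=e$. Then $R_t=\{f\in S_t: f\geqs e_t\}$. Since $e_{t-1}$ is the parent of $e_t$, cells $1,\ldots,s$ are backward.

For $s<t\leqs T$, a vertex $f$ in level $t$ is not a descendant of $e$. It is therefore listed before $e$ exactly when its ancestor in level $s$ is less than $e$, and hence exactly when its parent is listed before $e$. None of the extra elements is listed before $e$. So $f\in L_t$ if and only if some point $p$ of cell $t$ has $o(p)\geqs f$ and $c(p)\in L_{t-1}$. Thus cell $t$ is forward, and the claim follows.

The set $L(e)$ is empty for the first childless vertex, and contains every mark for the last one, $\infty_T$. The vertices listed between one childless vertex and the next are all ancestors of the former. So $|L(e)|$ increases by at most $T+1$ at each step, and the last $e$ with $|L(e)|\leqs m$ gives the required cut.
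\end{proof}

Let $M(T,m)$ be the greatest value of $N(P)$ over all profiles $P$ of $T$-diagrams of size at most $m$.

\begin{prop}\label{propCutting}
If $m>T\geqs1$, then $\mu_T^{(m-T)/2}\leqs(m+1)^{3T+1}M(T,m)$.
\end{prop}

\begin{proof}
Let $g(j)$ be the number of $T$-diagrams of size at most $j$. Encode a diagram of size greater than $m$ by $X_L$, $X_R$ and $k_1,\ldots,k_T$, using Lemmas~\ref{lemCut} and~\ref{lemCutExists}. Each $k_t$ is at most $m$. For a smaller diagram, take $R$ to be empty. This shows that
\[
g(j)\;\leqs\;(m+1)^T\,g(m)\,g(j-m+T)\qquad\text{for } j>m.
\]
By induction, $g(j)\leqs\big((m+1)^Tg(m)\big)^{\ceil{j/(m-T)}}$ for all $j\geqs1$. The result follows because $d_T(n)\leqs g(2n)$ and $g(m)\leqs(m+1)^{2T+1}M(T,m)$.
\end{proof}

\subsection{Closing}

To return from diagrams to permutations, we must pair lines to form new points. The difficulty is that new points in adjacent cells may violate (D2). We avoid this by concatenating several diagrams with the same profile, and advancing the pairing by one diagram from each cell to the next.

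\begin{prop}\label{propClosing}
Let $P$ be the profile of a $T$-diagram of size $m$, and let $K\geqs T\geqs1$. Then
\[
N(P)^{2K}\;\leqs\;2^m\,a_{Km}.
\]
\end{prop}

\begin{proof}
Let $h_t$ be the number of lines that $P$ prescribes in band $t$. Take any $2K$ diagrams $A_1,\ldots,A_K,B_1,\ldots,B_K$ with profile $P$. Split $A_i$ at band $i$ into $A_i^-$ and $A_i^+$, and let $B_i'$ be the shift of $B_i$ in which band $t$ becomes band $t-1$. Form the diagram
\[
Z\;=\;A_1^-\cat\cdots\cat A_K^-\;\cat\;A_1^+\cat\cdots\cat A_K^+\;\cat\;B_1'\cat\cdots\cat B_K'.
\]
We call the factors \emph{blocks}, number them $1,\ldots,3K$, and write $\beta(e)$ for the number of the block containing a mark $e$. The function $\beta$ is weakly increasing along each band.

Let $0\leqs t\leqs T$. The lines in band $t$ of $A_i$ lie in block $i$ if $i>t$, and in block $K+i$ if $i\leqs t$. So the $A_i$ contribute $h_t$ lines to band $t$ in each of the blocks $t+1,\ldots,t+K$. The $B_i'$ contribute $h_t$ lines to band $t-1$ in each of the blocks $2K+1,\ldots,3K$. Pair the former $Kh_t$ lines, in increasing order, with the latter $Kh_t$ lines, in decreasing order, to make \emph{new} points of cell $t$. See Figure~\ref{figClosing}. Doing this for every $t$ uses each line exactly once, and produces a closed prediagram $Z^*$ with $Km$ points. We refer to the points of $Z$ as \emph{old}.

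\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.9,yscale=0.95]
\foreach \t in {0,1,2,3}{
  \draw[gray] (0.5,-\t)--(9.5,-\t);
  \node at (-0.4,-\t+0.2) {\small cell $\t$};
  \foreach \a in {1,2,3}{
    \draw[thick,blue!50!black,rounded corners=3pt]
      (\t+\a,-\t)--(\t+\a,-\t+0.85-0.2*\a)--(10-\a,-\t+0.85-0.2*\a)--(10-\a,-\t);
    \fill (\t+\a,-\t) circle (0.07);
    \draw[fill=white] (10-\a,-\t) circle (0.07);}}
\foreach \b in {1,...,9}{\node at (\b,-3.4) {\small $\b$};}
\node at (-0.4,-3.4) {\small block};
\end{tikzpicture}
\caption{The blocks containing the openers (disks) and closers (rings) of the new points, for $K=T=3$}\label{figClosing}
\end{figure}

The new points in each cell form a chain under enclosure. Lines in block $t+a$ are paired with lines in block $3K+1-a$, so every new point $p$ of cell $t$ satisfies
\begin{equation}\label{eqSum}
\beta(o(p))+\beta(c(p))\;=\;3K+1+t.
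\end{equation}
Every point satisfies $\beta(o(p))\leqs\beta(c(p))$, with equality exactly when it is old. Hence, whenever $p\succ p'$,
\begin{equation}\label{eqNest}
\beta(o(p))\;\leqs\;\beta(o(p'))\;\leqs\;\beta(c(p'))\;\leqs\;\beta(c(p)).
\end{equation}
In particular, an old point encloses only old points. We now check that $Z^*$ is a diagram.

Suppose that $u,v,w$ violate (D1). Neither of $u$ and $v$ encloses the other, so at least one of them is old, and hence $w$ is old. If $u$ is old, then $o(v)$ lies between $o(u)$ and $o(w)$, so by (D3) it is not a line of $Z$, and $v$ is old. If $v$ is old, the same argument applied to $c(u)$ shows that $u$ is old. So all three points are old, which is impossible because $Z$ is a diagram.

Suppose that $p\succ p'$ in cell $t$ and $q\succ q'$ in cell $t+1$ violate (D2). If $p$ is old, then so is $p'$, and (D3) shows that $c(q)$ is not a line of $Z$. Then all four points are old, which is impossible. Similarly, $q$ cannot be old. So $p$ and $q$ are both new. Since $c(q')<o(p)$ and $c(q)<o(p')$, it follows from~\eqref{eqNest} that
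\[
\beta(o(q))\leqs\beta(c(q'))\leqs\beta(o(p))
\qquad\text{and}\qquad
\beta(c(q))\leqs\beta(o(p'))\leqs\beta(c(p)).
\]
Adding these inequalities contradicts~\eqref{eqSum}. Thus $Z^*$ is a closed diagram, and by Proposition~\ref{propClosed} its underlying permutation avoids 1324.

Finally, the profile of each block depends only on $P$ and $K$. So the underlying permutation determines $Z^*$ and its division into blocks. The new points are those whose marks lie in different blocks, so it also determines every $A_i^-$, $A_i^+$ and $B_i$. To recover $A_i$ we need a binary word whose length is the size of band $i$ under $P$. Each $A_i$ was split at a different band, so these words have total length at most $m$.
\end{proof}

Since $a_{Km}\leqs\mu^{Km}$, letting $K\to\infty$ shows that allowing lines does not increase the growth rate.

\begin{cor}\label{corProfile}
If $P$ is the profile of a diagram of size $m$, then $N(P)\leqs\mu^{m/2}$.
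\end{cor}

\section{Convergent bounds}\label{secBounds}

We can now prove our main result.

\begin{theorem}\label{thmMain}
For every $n\geqs2$,
\[
\mu^n\exp\!\big(\!-10\,n^{2/3}(\log n)^{1/3}\big) \;\leqs\; a_n \;\leqs\; \mu^n .
\]
\end{theorem}

\begin{proof}
The upper bound was noted in the introduction. For $m>T\geqs1$, Theorem~\ref{thmFold} and Proposition~\ref{propCutting} give
\begin{equation}\label{eqFinite}
\mu^{(m-T)/2}\;\leqs\;2^{m/T}\,(m+1)^{3T+1}\,M(T,m).
\end{equation}
The sequence $(a_n)$ is nondecreasing, so Proposition~\ref{propClosing} with $K=T$ gives $M(T,m)^{2T}\leqs2^ma_{Tm}$. Raising~\eqref{eqFinite} to the power $2T$, we obtain
\begin{equation}\label{eqMaster}
\mu^{T(m-T)}\;\leqs\;8^m\,(m+1)^{6T^2+2T}\,a_{Tm}.
\end{equation}

Let $x=(n/\log n)^{1/3}$ and $E=n/x=x^2\log n$. We must show that $\log(\mu^n/a_n)\leqs10E$. If $x\leqs3.6$, then $10E>n\log16$, and this follows from $\mu\leqs16$.

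Suppose that $x>3.6$. Then $n>256$, so $\mu\leqs\sqrt n$. Take $T=\ceil{x/2}$ and $m=\floor{n/T}$. Then $2\leqs T\leqs0.78x$ and $T<m\leqs n-1$. Also $Tm\leqs n$ and $n-T(m-T)\leqs T^2+T$. So~\eqref{eqMaster} yields
\[
\log\frac{\mu^n}{a_n}
\;\leqs\;\frac nT\log8+\Big(\frac{13}2T^2+\frac52T\Big)\log n
\;\leqs\;4.16E+3.96E+0.55E
\;<\;10E. \qedhere
\]
\end{proof}

It follows at once that $\mu$ is computable. A faster algorithm results from counting diagrams instead of permutations.

\begin{theorem}\label{thmAlgorithm}
There is an algorithm which, given a rational $\veps\in(0,\frac12)$, outputs an interval of length at most $\veps$ containing $\mu$, in time $\exp(O(\veps^{-2}\log\veps^{-1}))$.
\end{theorem}

\begin{proof}
Let $\lambda=M(T,m)^{2/m}$. By Corollary~\ref{corProfile}, inequality~\eqref{eqFinite} and the bound $\mu\leqs16$,
\[
0\;\leqs\;\log\frac\mu\lambda\;\leqs\;\frac{\log4}{T}+\frac{(6T+2)\log(m+1)+T\log16}{m}.
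\]
For $T\geqs2$ and $m=\ceil{T^2\log T}$, the right side is $O(1/T)$. So it suffices to compute $M(T,m)$ for some $T$ of order $1/\veps$.

A $T$-diagram of size at most $m$ is specified by the sizes of its bands, the type of each mark (opener, closer or line), and a 213-avoider or 132-avoider for each cell. There are $\exp(O(m))$ such specifications. They can be listed in time $\exp(O(m))$, and each can be tested against (D2) and (D3) in polynomial time.
\end{proof}

\section{Symmetric 1324-avoiders}\label{secSymmetric}

Three nontrivial symmetries of the square fix the pattern 1324: the reflections in the two diagonals, and rotation through $180^\circ$. The avoiders fixed by reflection in the main diagonal are the 1324-avoiding involutions. Those fixed by the other reflection become the 4231-avoiding involutions when their values are complemented. Those fixed by the rotation are called \emph{centrosymmetric}. In this section, we determine all three growth rates in terms of $\mu$.

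\begin{theorem}\label{thmSymmetric}
Let $s_n$ count the permutations of length $n$ in any one of the following sets: the 1324-avoiding involutions, the 4231-avoiding involutions, or the centrosymmetric 1324-avoiders. Then, for every $n\geqs1$,
\[
a_{\floor{n/2}}\;\leqs\; s_n\;\leqs\;5n\,\mu^{n/2}.
\]
Consequently, $\lim_{n\to\infty}s_n^{1/n}=\sqrt\mu$ in each case.
\end{theorem}

With the bounds of~\cite{Norton} and~\cite{Brignall}, this places the common growth rate between 3.226 and 3.629.

\subsection{The number of tight diagrams}

A permutation of length $n$ has $2n$ coordinates, and a symmetric one is determined by half of them. We will choose this half so that it forms a tight diagram, and then apply the following bound. The argument is the standard one for uniquely decodable codes (see Karush~\cite{Karush}).

\begin{prop}\label{propTight}
There are at most $\mu^{m/2}$ tight diagrams of size $m$.
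\end{prop}

\begin{proof}
Let $u$ be their number. In a tight diagram, if a band other than band $0$ is nonempty, then so is its neighbour nearer to band $0$. So the marks of a tight diagram of size $m$ lie in bands $-m,\ldots,m$. By Lemma~\ref{lemDecode}, the $u^K$ concatenations of $K$ such diagrams are distinct. After a shift, each is a $2m$-diagram of size $Km$. Corollary~\ref{corProfile} therefore gives
\[
u^K\;\leqs\;(Km+1)^{4m+1}\mu^{Km/2}.
\]
Now take $K$th roots and let $K\to\infty$.
\end{proof}

\subsection{Involutions avoiding 4231}

For these involutions, the bands are simply intervals of positions.

\begin{prop}\label{prop4231}
The number of 4231-avoiding involutions of length $n$ is at least $a_{\floor{n/2}}$ and at most $\mu^{n/2}$.
\end{prop}

\begin{proof}
Let $\tau$ be a sum indecomposable 4231-avoiding involution. Put $z_{-1}=0$ and $z_0=1$, and for $t\geqs1$ let $z_t=\max\{\tau(i):i\leqs z_{t-1}\}$. By indecomposability, this sequence increases strictly until it reaches the length of $\tau$. For $t\geqs0$, let $S_t=\{z_{t-1}+1,\ldots,z_t\}$.

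The two elements of any 2-cycle of $\tau$ lie in the same set $S_t$ or in consecutive ones. Define a prediagram with bands $S_t$ whose points are the 2-cycles of the latter kind. Thus $e\in S_t$ is a line exactly when $\tau(e)\in S_t$. If $t\geqs1$ and $S_t$ is nonempty, then $\tau(z_t)\in S_{t-1}$, so the band ends with an opener.

Each arrangement on the left below would produce an occurrence of 4231 in $\tau$ at the positions on the right. In the last three, $e$ and $e'$ are lines of band $t$, and $t\geqs1$ because $|S_0|=1$.
\begin{center}
\begin{tabular}{l|l}
\textbf{Arrangement}&\textbf{Positions}\\
\hline
$u,v,w$ violating (D1) & $c(w),\;c(u),\;c(v),\;o(w)$\\
$p,p',q,q'$ violating (D2) & $c(q'),\;o(p),\;c(q),\;o(p')$\\
$p\succ p'$ and $o(p)<e<o(p')$ & $\tau(z_t),\;o(p),\;e,\;o(p')$\\
$q\succ q'$ and $c(q')<e<c(q)$ & $c(q'),\;e,\;c(q),\;z_t$\\
$e<e'$ and $\tau(e)<\tau(e')$ & $\tau(z_t),\;e,\;e',\;z_t$
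\end{tabular}
\end{center}
The first four rows show that we have a tight diagram. The last shows that $\tau$ reverses the order of the lines in each band, so the diagram determines $\tau$.

For an arbitrary 4231-avoiding involution of length $n$, concatenate the diagrams of its sum indecomposable components. Each has one mark in band $0$, so by Lemma~\ref{lemDecode} this is an injection into the tight diagrams of size $n$. Proposition~\ref{propTight} gives the upper bound.

For the lower bound, take a skew indecomposable 1324-avoider of length $k$, and let $X$ be its diagram from Proposition~\ref{propGridding}. Write the bands $S_0,S_1,\ldots$ end to end, numbering the marks $1,\ldots,2k$, and let $\tau$ be the involution exchanging the two marks of each point. Since $X$ is tight, the numbers $z_t$ defined from $\tau$ as above are the ends of the bands. So $\tau$ determines $X$. Moreover, the $z_t$ reach $2k$, so $\tau$ is sum indecomposable.

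Let $X'$ be the shift of $X$ in which band $t$ becomes band $t+1$. Band $t$ of the closed diagram $X'\cat X$ consists of a copy of $S_{t-1}$ followed by $S_t$. So its columns, from left to right, list the numbers $1,\ldots,2k$, as do its rows, from top to bottom. A point of $X$ with marks $i$ and $j$ appears twice, in cells of opposite parity: once in position $i$ with the $j$th highest value, and once in position $j$ with the $i$th highest value. Thus the permutation underlying $X'\cat X$ is the complement of $\tau$. By Proposition~\ref{propClosed}, $\tau$ avoids 4231.

Given any 1324-avoider of length $\floor{n/2}$, apply this construction to each of its skew indecomposable components and take the direct sum, appending a fixed point if $n$ is odd. This is the required injection.
\end{proof}

\subsection{The other two symmetries}

Reflection in the main diagonal and rotation both reverse the direction of the staircase. For these, we grid the permutation outwards from its centre and then cut it in half.

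\begin{prop}\label{propReversing}
There are at most $5\mu^{k/2}$ skew indecomposable 1324-avoiding involutions of length $k$. If $k$ is even, there are at most $\mu^{k/2}$ skew indecomposable centrosymmetric 1324-avoiders of length $k$.
\end{prop}

\begin{proof}
We begin with the part of the argument common to both cases. Fix $\delta\in\{0,1\}$. Suppose that $X$ is a closed diagram with $k$ points in which every nonempty band $t\geqs0$ ends with an opener. Suppose also that $X$ is invariant under the \emph{mirror map}, the shifted half-turn that exchanges bands $t$ and $-\delta-t$. Choose an initial segment $L_0$ of band $0$, taking the first half if $\delta=0$. Define $L_t$ for $t\geqs1$ by making cell $t$ forward, and for $t<0$ let $L_t$ be the mirror image of $R_{-\delta-t}$. If $\delta=1$, assume in addition that cell $0$ is forward.

The mirror map exchanges $L$ with $R$, and cell $t$ with cell $1-\delta-t$. So every cell is forward or backward, and by Lemma~\ref{lemCut}, $X_L$ is a diagram of size $k$. For $t\geqs1$, a nonempty $L_t$ ends with the opener of an unsevered point, because cell $t$ is forward. For $t\geqs0$, a nonempty $R_t$ also ends with an opener, and its point is unsevered because severed points have their openers in $L$. Applying the mirror map to the latter statement, we see that $X_L$ is tight.

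Furthermore, $X_R$ is the mirror image of $X_L$, and the number of severed points in cell $t$ is the number of lines in band $t$ of $X_L$. So $X_L$ determines $X$. By Proposition~\ref{propTight}, for each $\delta$ at most $\mu^{k/2}$ diagrams $X$ satisfy our assumptions.

\emph{Centrosymmetric permutations.} Let $\sigma$ be a skew indecomposable centrosymmetric 1324-avoider of even length $k$. Let $U_1$ consist of its highest $k/2$ points, and make every step $t\geqs1$ minimal. For $t>1$, let $U_{2-t}$ consist of the points outside the rotated image of $U_t$. Cells $t\geqs2$ satisfy (D1) by Lemma~\ref{lemMinimal}, and the other cells do so by symmetry. Shifting band $1$ to band $0$ gives a diagram satisfying our assumptions with $\delta=0$. This proves the second claim.

\emph{Involutions.} Let $\sigma$ be a skew indecomposable 1324-avoiding involution of length $k$. We may assume that $k\geqs2$. Let $b$ be the greatest index with $\sigma(b)\geqs b$, so that no point has both coordinates greater than $b$. Let $U_0$ consist of the leftmost $b$ points, and make every step $t\geqs0$ minimal. For $t\geqs0$, let $U_{-1-t}$ consist of the points outside the reflected image of $U_t$. In particular, $U_{-1}$ consists of the points with value greater than $b$, and so $U_{-1}\subseteq U_0$.

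Cell $0$ consists of the points in the square $[1,b]^2$. It is nonempty, since otherwise $U_{-1}=U_0$ would give a skew decomposition. Its points other than $(b,\sigma(b))$ lie to the lower left of $(b,\sigma(b))$, and so avoid 132. If $\sigma(b)=b$, then adding this point as a final maximum creates no 132. The other cells satisfy (D1) by Lemma~\ref{lemMinimal} and symmetry. We thus have a closed diagram, invariant under the mirror map with $\delta=1$, in which every nonempty band $t\geqs0$ ends with an opener.

It remains to choose $L_0$. Let $j$ be the least index with $\sigma(j)\leqs j$. No point has both coordinates less than $j$, so $j\leqs b$. Suppose first that $\sigma(j)<j$. Let $L_0$ consist of the values in band $0$ that are at least $j$, so that $L_{-1}$ consists of the positions in band $-1$ that are less than $j$. Every point of cell $0$ with its closer in $L_{-1}$ has its opener in $L_0$. One such point is $(\sigma(j),j)$, whose opener is the last mark of $L_0$. So cell $0$ is forward, and there are at most $\mu^{k/2}$ involutions of this kind.

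If instead $\sigma(j)=j$, replace this fixed point by two points with adjacent positions and adjacent values that form a 21. A new occurrence of 1324 would have to use them as its 3 and its 2, which is impossible because no point lies to their lower left. The result is a skew indecomposable involution of length $k+1$ of the previous kind, and it determines $\sigma$. The total is therefore at most $\mu^{k/2}+\mu^{(k+1)/2}\leqs5\mu^{k/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSymmetric}]
Proposition~\ref{prop4231} deals with the 4231-avoiding involutions. In the other two cases, write $\tau^*$ for the image of $\tau$ under the relevant symmetry. The permutations $\tau\ominus\tau^*$ and $\tau\ominus1\ominus\tau^*$ give the lower bound, as in~\cite{BHPV}.

Both symmetries reverse the order of the skew indecomposable components. So every invariant 1324-avoider has the form $\tau\ominus\rho\ominus\tau^*$, where $\rho$ is either empty, or invariant and skew indecomposable. For involutions, and for centrosymmetric permutations of even length, Proposition~\ref{propReversing} gives
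\[
s_n\;\leqs\;\sum_{j=0}^{\floor{n/2}}a_j\cdot5\mu^{(n-2j)/2}\;\leqs\;5\big(\floor{n/2}+1\big)\mu^{n/2}\;\leqs\;5n\,\mu^{n/2}.
\]
A centrosymmetric permutation of odd length is determined by the result of deleting its central point, so the bound holds in that case too.
\end{proof}

\subsection{Sharpening the bounds}

Three questions remain. The first concerns the exponent $2/3$ in Theorem~\ref{thmMain}, which exceeds the value $1/2$ conjectured in~\cite{CGZJ}. For diagrams, we come close to the smaller exponent: taking $T$ of order $\sqrt{m/\log m}$ in~\eqref{eqFinite} shows that $M(T,m)$ is within a factor $\exp(O(\sqrt{m\log m}))$ of $\mu^{m/2}$. The further loss arises because Proposition~\ref{propClosing} uses $2T$ diagrams to make one permutation.

\begin{prob}
Determine whether $a_n\geqs\mu^n\exp(-n^{1/2+o(1)})$.
\end{prob}

The second is numerical. By Theorem~\ref{thmSymmetric}, the counting sequences analysed in~\cite{CGZJ} and~\cite{BGP} are all governed by the same constant, yet they have been extrapolated to different values. Our results do not say which extrapolation is at fault. The tight diagrams, which have growth rate $\sqrt\mu$ by Propositions~\ref{propGridding} and~\ref{propTight}, provide another sequence against which to test them.

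The third is whether $\gr(\av(\pi))$ is computable for every $\pi$. Lemma~\ref{lemCut} depends on the severed points in each cell forming a chain, so that a single integer records how to rejoin them. We do not know a substitute for this property for general patterns.

\end{document}
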